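\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\title[Rotational symmetry of conical expanders]{A Short Proof of Rotational Symmetry for Expanding Ricci Solitons Asymptotic to Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chodosh's theorem that a positively curved expanding gradient Ricci soliton asymptotic to a round cone is rotationally symmetric. The proof rests on two explicit barriers on the sublevel sets of the potential, and it needs only nonnegative sectional curvature.
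\end{abstract}

\maketitle

\section{Introduction}

An expanding gradient soliton is a Riemannian manifold $(M^{n},g)$, understood as usual to be connected and complete, together with a function $f$ whose gradient $X=\nabla f$ satisfies
\begin{equation}\label{eq:soliton}
2\Ric+g=\sL_{X}g .
\end{equation}
Under the Ricci flow such a metric changes only by dilations and diffeomorphisms. The expanders that open up like a cone describe how the flow can smooth out a conical singularity \cite{SchulzeSimon,Deruelle:Smoothing}. The model examples are the Gaussian soliton on $\RR^{n}$ and Bryant's family of rotationally symmetric expanders \cite{Bryant}.

Chodosh \cite{Chodosh} proved that an expander with positive sectional curvature which is $C^{2}$-asymptotic to a round cone is rotationally symmetric. Deruelle \cite{Deruelle:Rotational} reached the same conclusion for nonnegative sectional curvature and smooth convergence to the cone, and Chodosh--Fong \cite{ChodoshFong} proved a K\"ahler analogue. More recently, Law \cite{Law} replaced the curvature assumption by a bound on the dimension of the weighted $L^{2}$ kernel of the stability operator, assuming asymptotics for all derivatives of the metric. All of these works build on Brendle's method for steady solitons \cite{Brendle:3D,Brendle:HighDim}. By a continuity method, Deruelle \cite{Deruelle:Smoothing} also proved existence and uniqueness, over suitable smooth cones, of expanders with nonnegative curvature operator.

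For $\alpha\in[0,1)$, write $g_{\alpha}=dr^{2}+(1-\alpha)r^{2}g_{S^{n-1}}$, and let $\overline\nabla$ be the connection of $g_{\alpha}$.

\begin{defi}\label{defi:conical}
An expanding gradient soliton $(M,g,f)$ is \emph{asymptotically conical} if there are $\alpha\in[0,1)$, $\epsilon>0$ and a map $F:(r_{0},\infty)\times S^{n-1}\to M$ such that
\begin{enumerate}
\item $F$ is a diffeomorphism onto the complement of a compact set;
\item $f\circ F=r^{2}/4$;
\item $k:=F^{*}g-g_{\alpha}$ satisfies $|\overline\nabla^{j}k|=O(r^{-3\epsilon-j})$ for $j=0,1,2$.
\end{enumerate}
\end{defi}

This is \cite[Definition 1.1]{Chodosh} without the requirement $\partial F/\partial r=\sqrt f\,X/|X|^{2}$, which we will not need. The following theorem therefore contains \cite[Theorem 1.2]{Chodosh}.

\begin{theo}\label{theo:main}
Let $(M^{n},g,f)$, $n\geq3$, be an asymptotically conical expanding gradient soliton with nonnegative sectional curvature. Then it is rotationally symmetric. More precisely, there is a point $p$ such that $\exp_{p}$ is a diffeomorphism and, in geodesic polar coordinates about $p$, we have $g=dt^{2}+a(t)^{2}g_{S^{n-1}}$ and $f=f(t)$.
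\end{theo}

We keep the starting point of Brendle and Chodosh: a rotation $U$ of the cone is corrected to a solution of $\Delta W+D_{X}W-\frac12W=0$, so that $\sL_{W}g$ solves a Lichnerowicz equation and can be compared with $2\Ric+g$. In \cite{Chodosh}, $W$ is first constructed on all of $M$, as a limit of solutions of Dirichlet problems. One must then show that $\sL_{W}g$ decays at infinity, in order to apply a Liouville theorem. This requires a uniform interior gradient estimate, which is obtained by passing to the associated Ricci flow.

Our observation is that the solutions of the Dirichlet problems are already almost Killing. On a compact domain, the maximum principle asks for control of $\sL_{W}g$ only along the boundary. There $W-U$ vanishes, so its derivative is bounded by the slope of any barrier that vanishes on the boundary. Since the drift $X$ points outward, there is an explicit barrier whose slope tends to zero as the domain grows. The limit is thus a Killing field, and we never estimate the derivative of a global solution at infinity.

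The other steps become shorter as well. An exact identity controls the error made by $U$, in place of Shi's estimates and interpolation. A strict tensor barrier takes the place of the strong maximum principle. Finally, counting dimensions at the minimum point of $f$ removes the appeal to real analyticity and to the structure of locally conformally flat solitons. Beyond basic Riemannian geometry, we use only Hamilton's identity for $f$, the linearization of the Ricci tensor, and linear elliptic theory on fixed compact sets.

Several ingredients are known. Identity \eqref{eq:commute} and the comparison with $2\Ric+g$ come from \cite{Chodosh}, following \cite{Brendle:3D}; we include the proofs. The tensor maximum principle is Hamilton's \cite{Hamilton:Four}, and a version of Proposition \ref{prop:tensor} for positive curvature operator is sketched in \cite[Section 2]{Deruelle:Smoothing}. Boundary gradient estimates by barriers are classical \cite[Chapter 14]{GT}, as is the use of the isotropy representation \cite[Chapter II]{Kobayashi}. Lai \cite{Lai} also obtains a Killing field as a limit of almost Killing fields, by a parabolic construction on steady solitons. We have not found the boundary argument above in earlier work on this problem.

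Sections \ref{sect:potential} and \ref{sect:lich} record the identities we need. The two barrier arguments occupy Sections \ref{sect:vector} and \ref{sect:tensor}, and Section \ref{sect:proof} combines them to prove Theorem \ref{theo:main}.

\section{The potential function}\label{sect:potential}

From now on, $(M,g,f)$ is an expanding gradient soliton with nonnegative sectional curvature. The conical asymptotics will enter only at the end of Section \ref{sect:proof}. We write $D$ for the connection of $g$, set $\Delta=\tr D^{2}$ and $\Delta_{X}=\Delta+D_{X}$, and use $g$ to identify vectors with covectors and symmetric $2$-tensors with endomorphisms.

By \eqref{eq:soliton}, $D^{2}f=\Ric+\frac12g\geq\frac12g$. Hence $M$ is noncompact, and $f$ is proper and has exactly one critical point $p$, its minimum. Hamilton's identity \cite{Hamilton:Singularities} states that $R+|X|^{2}-f$ is constant, where $R$ is the scalar curvature. So the function
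\[
u:=\Delta f+|X|^{2}=\tfrac n2+R+|X|^{2}
\]
differs from $f$ by a constant, and therefore
\begin{equation}\label{eq:u}
\nabla u=X,\qquad \Delta_{X}u=u,\qquad u>|X|^{2}.
\end{equation}
For $\rho>u(p)$, the set $\Omega_{\rho}:=\{u\leq\rho\}$ is a compact domain with smooth boundary. These domains exhaust $M$.

\section{The Lichnerowicz PDE for Lie derivatives}\label{sect:lich}

For a vector field $W$ and a symmetric $2$-tensor $h$, define
\begin{align*}
PW&=\Delta_{X}W-\tfrac12W,\\
Z(h)&=\Div h-\tfrac12\nabla\tr h,\\
(Lh)(v,w)&=(\Delta_{X}h)(v,w)+2\sum_{i,j}R(v,e_{i},w,e_{j})\,h(e_{i},e_{j}).
\end{align*}
Here $\{e_{i}\}$ is an orthonormal basis, and the sign convention is that $R(v,w,v,w)\geq0$. We use the standard formula for the first variation of the Ricci tensor (\cite[Theorem 1.174(d)]{Besse}, \cite[Proposition 2.3.7]{Topping}):
\begin{equation}\label{eq:variation}
\frac{d}{ds}\Big|_{s=0}2\Ric_{g+sh}=-\Delta_{L}h+\sL_{Z(h)}g,
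\end{equation}
where $\Delta_{L}h=Lh-D_{X}h-\Ric\circ h-h\circ\Ric$ is the Lichnerowicz Laplacian.

\begin{prop}\label{prop:identities}
For any vector field $W$, the tensor $h=\sL_{W}g$ satisfies
\begin{align}
[X,W]&=h(X)-\nabla\bangle{W,X},\label{eq:bracket}\\
PW&=Z(h)+[X,W],\label{eq:P}\\
Lh&=\sL_{PW}g.\label{eq:commute}
\end{align}
\end{prop}

\begin{proof}
Since $DX$ is symmetric, $\nabla\bangle{W,X}=h(X)-D_{X}W+D_{W}X$, which is \eqref{eq:bracket}. The Ricci identity gives $Z(h)=\Delta W+\Ric(W)$, while $DX=\Ric+\frac12g$ gives $[X,W]=D_{X}W-\Ric(W)-\frac12W$. Their sum is \eqref{eq:P}.

Now apply $\sL_{W}$ to \eqref{eq:soliton}. By \eqref{eq:variation} and the diffeomorphism invariance of the Ricci tensor,
\[
-\Delta_{L}h+\sL_{Z(h)}g+h=\sL_{W}\sL_{X}g=\sL_{X}h-\sL_{[X,W]}g .
\]
Thus $\Delta_{L}h+\sL_{X}h-h=\sL_{PW}g$ by \eqref{eq:P}. The left side is $Lh$, because $\sL_{X}h=D_{X}h+\Ric\circ h+h\circ\Ric+h$.
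\end{proof}

\begin{coro}\label{coro:barrier}
We have $L(2\Ric+g)=0$ and $L(ug)=u(2\Ric+g)$.
\end{coro}

\begin{proof}
By \eqref{eq:P} and the contracted Bianchi identity, $PX=Z(2\Ric+g)=0$. The first claim is then \eqref{eq:commute} with $W=X$. For the second, use $L(ug)=(\Delta_{X}u)g+2u\Ric$ and \eqref{eq:u}.
\end{proof}

\section{A boundary gradient estimate for vector fields}\label{sect:vector}

\begin{prop}\label{prop:vector}
Let $0\leq\beta<\frac12$ and $C>0$, and let $Q$ be a smooth vector field with $|Q|\leq C(\frac12-\beta)u^{\beta}$. For each $\rho>u(p)$, there is a smooth solution of $PV=Q$ on $\Omega_{\rho}$ such that
\[
|V|\leq Cu^{\beta}\ \text{ in }\Omega_{\rho},\qquad |DV|\leq C\rho^{\beta-\frac12}\ \text{ on }\partial\Omega_{\rho}.
\]
\end{prop}

\begin{proof}
If $V=0$ on $\partial\Omega_{\rho}$, then
\[
-\int_{\Omega_{\rho}}\bangle{PV,V}e^{f}=\int_{\Omega_{\rho}}\left(|DV|^{2}+\tfrac12|V|^{2}\right)e^{f}.
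\]
So the Lax--Milgram theorem and elliptic regularity give a solution of $PV=Q$ which is smooth up to the boundary and vanishes there. We compare $|V|$ with
\[
\psi:=C\left(u^{\beta}-\rho^{\beta-1}u\right),
\]
which is nonnegative in $\Omega_{\rho}$ and zero on $\partial\Omega_{\rho}$. By \eqref{eq:u},
\[
\Delta_{X}u^{\beta}=\beta u^{\beta}-\beta(1-\beta)u^{\beta-2}|X|^{2}\leq\beta u^{\beta},
\]
and hence
\[
\left(\Delta_{X}-\tfrac12\right)\psi\leq-C\left(\tfrac12-\beta\right)u^{\beta}-\tfrac12C\rho^{\beta-1}u\leq-|Q| .
\]
Wherever $V\neq0$, Kato's inequality gives $(\Delta_{X}-\frac12)|V|\geq-|Q|$. A positive maximum of $|V|-\psi$ would occur at an interior point with $V\neq0$, and there
\[
0\geq\Delta_{X}(|V|-\psi)\geq\tfrac12(|V|-\psi)>0 .
\]
This is impossible, so $|V|\leq\psi\leq Cu^{\beta}$.

On $\partial\Omega_{\rho}$, the tangential derivatives of $V$ vanish. As $|V|\leq\psi$ and both sides are zero on the boundary, differentiating along the unit normal $\nu$ yields
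\[
|DV|=|D_{\nu}V|\leq|\nabla\psi|=C(1-\beta)\rho^{\beta-1}|X|\leq C\rho^{\beta-\frac12}.\qedhere
\]
\end{proof}

\section{A maximum principle on sublevel sets}\label{sect:tensor}

\begin{prop}\label{prop:tensor}
Let $h$ be a smooth symmetric $2$-tensor on $\Omega_{\rho}$ with $Lh=0$, and suppose that $|h|\leq\eta$ on $\partial\Omega_{\rho}$. Then $\pm h\leq2\eta(2\Ric+g)$ throughout $\Omega_{\rho}$.
\end{prop}

\begin{proof}
Set
\[
B:=2(2\Ric+g)-\frac u\rho\,g .
\]
On $\Omega_{\rho}$ we have $g\leq B\leq2(2\Ric+g)$, and by Corollary \ref{coro:barrier} the tensor $LB=-\frac u\rho(2\Ric+g)$ is negative definite. Since $-h$ satisfies the same hypotheses as $h$, it suffices to show that $h\leq\eta B$.

Let $\theta$ be the maximum of $h(v,v)/B(v,v)$ over nonzero tangent vectors at points of $\Omega_{\rho}$, attained at $v\in T_{q}M$. Suppose that $\theta>\eta$. Then $q$ is an interior point, and $w:=\theta B-h$ is positive semidefinite with $w(v,v)=0$. Extend $v$ by parallel transport along geodesics from $q$. The function $w(v,v)$ has a minimum at $q$, so $(\Delta_{X}w)(v,v)\geq0$ there. In an orthonormal basis diagonalizing $w$ at $q$, we obtain
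\[
(Lw)(v,v)\geq2\sum_{i}R(v,e_{i},v,e_{i})\,w(e_{i},e_{i})\geq0 .
\]
But $Lw=\theta\,LB$ is negative definite. Hence $\theta\leq\eta$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sect:proof}

Together, the two barriers turn an approximate Killing field into an exact one.

\begin{theo}\label{theo:killing}
Let $U$ be a smooth vector field on $M$ such that $|\sL_{U}g|\to0$ at infinity and $|PU|=O(u^{\beta})$ for some $0\leq\beta<\frac12$. Then there is a Killing field $W$ with $|W-U|=O(u^{\beta})$, $W(p)=0$ and $\bangle{W,X}=0$.
\end{theo}

\begin{proof}
Apply Proposition \ref{prop:vector} to $Q=PU$, with a constant $C$ independent of $\rho$. Call the solution $V_{\rho}$ and set $W_{\rho}=U-V_{\rho}$. Then $PW_{\rho}=0$, so $L(\sL_{W_{\rho}}g)=0$ by \eqref{eq:commute}. On $\partial\Omega_{\rho}$ we have
\[
|\sL_{W_{\rho}}g|\leq\eta_{\rho}:=\sup_{\partial\Omega_{\rho}}|\sL_{U}g|+2C\rho^{\beta-\frac12},
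\]
and $\eta_{\rho}\to0$ as $\rho\to\infty$. By Propositions \ref{prop:vector} and \ref{prop:tensor},
\[
|W_{\rho}-U|\leq Cu^{\beta}\quad\text{and}\quad\pm\sL_{W_{\rho}}g\leq2\eta_{\rho}(2\Ric+g)\quad\text{in }\Omega_{\rho}.
\]
The $W_{\rho}$ are locally uniformly bounded solutions of one linear elliptic system, so along some sequence $\rho\to\infty$ they converge smoothly on compact sets. The limit $W$ satisfies $|W-U|\leq Cu^{\beta}$, $\sL_{W}g=0$ and $PW=0$.

Now \eqref{eq:P} gives $[X,W]=0$. At $p$, where $X=0$, this reads $\Ric(W)+\frac12W=0$, so $W(p)=0$. By \eqref{eq:bracket}, the function $\bangle{W,X}$ is constant, and it vanishes at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We use $F$ to identify the end of $M$ with that of the cone, and we decrease $\epsilon$ so that $3\epsilon\leq1$. On the end, $u-r^{2}/4$ is constant. Since $u$ is proper, going to infinity in $M$ means that $r\to\infty$.

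For $A\in\mathfrak{so}(n)$, let $U$ be a smooth vector field on $M$ which agrees outside a compact set with the rotation field $(r,\omega)\mapsto(0,A\omega)$. There $\sL_{U}g_{\alpha}=0$, and $|\overline\nabla^{j}U|=O(r^{1-j})$ by dilation invariance. So $h=\sL_{U}g=\sL_{U}k$, and condition (3) of Definition \ref{defi:conical} gives $|h|=O(r^{-3\epsilon})$ and $|\overline\nabla h|=O(r^{-1-3\epsilon})$. As $|D-\overline\nabla|=O(r^{-1-3\epsilon})$, we also have $|Dh|=O(r^{-1-3\epsilon})$. By condition (2), $\bangle{U,X}=U(r^{2}/4)=0$ outside a compact set. There, \eqref{eq:bracket} and \eqref{eq:P} give
\[
PU=Z(h)+h(X).
\]
Since $|X|<\sqrt u=O(r)$, it follows that $|PU|=O(r^{1-3\epsilon})$. Theorem \ref{theo:killing} therefore applies with $\beta=(1-3\epsilon)/2$. It provides a Killing field $W$ which vanishes at $p$, preserves $f$, and satisfies $|W-U|=o(r)$.

Carry this out for each element of a basis $A_{1},\dots,A_{N}$ of $\mathfrak{so}(n)$, where $N=\frac{n(n-1)}2$. The resulting fields $W_{1},\dots,W_{N}$ are linearly independent, because for $A=\sum c_{i}A_{i}$ we have
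\[
\Big|\sum c_{i}W_{i}\Big|=\sqrt{1-\alpha}\;r\,|A\omega|+o(r).
\]
A Killing field is determined by its value and its covariant derivative at one point. Hence the skew-symmetric endomorphisms $DW_{i}(p)$ are linearly independent, and so they form a basis of $\mathfrak{so}(T_{p}M)$. Each linear combination $W$ of the $W_{i}$ preserves the proper function $f$, so its flow is complete. Its time-one map fixes $p$ and has differential $\exp(DW(p))$ there. Consequently, every element of $SO(T_{p}M)$ is the differential of an isometry which fixes $p$ and preserves $f$.

Being complete and noncompact, $M$ contains a ray from $p$. By symmetry, every geodesic from $p$ is then a ray, so $\exp_{p}$ is a diffeomorphism. In normal coordinates the isometries above act linearly, so $g$ and $f$ are $SO(n)$-invariant. Thus $f=f(t)$, and by the Gauss lemma $g=dt^{2}+g_{t}$, where each $g_{t}$ is an $SO(n)$-invariant metric on $S^{n-1}$. Such a metric is a constant multiple of $g_{S^{n-1}}$.
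\end{proof}

\end{document}
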